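\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}
\title[Contact order as the order of a pole]{Contact order as the order of a pole:
a short proof of the $H^\p$ criterion for derivatives of rational inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

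\begin{abstract}
Bickel, Pascoe, and Sola proved that a partial derivative of a rational inner
function on the bidisk lies in $H^\p$ exactly when $(\p-1)K<1$, where $K$ is the
corresponding contact order. We give a short proof of this theorem, including the
existence of $K$, that uses neither Puiseux series nor Weierstrass preparation.
Instead, we identify $K$ with the order of a pole of an explicit rational function
of one variable. That function is positive on the circle, so $K$ is even, and the
failure of $H^{3/2}$ membership in the presence of a singularity follows at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational inner functions and their singularities}
Let $\D$ be the unit disk and $\T$ the unit circle. A \emph{rational inner
function} (RIF) on $\D^2$ is a rational function that is holomorphic on $\D^2$ and
has modulus one almost everywhere on $\T^2$. The one-variable analogues, finite
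Blaschke products, are holomorphic across $\T$. In two variables, the numerator and
denominator can vanish together on $\T^2$ without cancelling, as happens for
\begin{equation}\label{eqn:fav}
\phi(z_1,z_2)=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2}
\end{equation}
at $(1,1)$. A RIF stays bounded near such a singularity, but its derivatives
$\partial_i\phi:=\frac{\partial\phi}{\partial z_i}$ do not.

\subsection{Integrability and contact order}
Write $\sigma$ and $\sigma_2$ for normalized Lebesgue measure on $\T$ and $\T^2$.
The \emph{Hardy space} $H^\p(\D^2)$ consists of the holomorphic $f$ on $\D^2$ with
\[
\|f\|_{H^\p}^\p:=\sup_{0<r<1}\int_{\T^2}|f(r\omega)|^\p\,d\sigma_2(\omega)<\infty .
\]
In \cite{BPS18}, Bickel, Pascoe, and Sola found all $\p$ for which
$\partial_1\phi\in H^\p(\D^2)$. For $\zeta\in\T$, let $\epsilon(\zeta)$ be the
distance from the zeros of $\phi(\cdot,\zeta)$ to $\T$. They showed that
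$\epsilon(\zeta)$ decays like a power of $|\zeta-\tau|$ when $\tau$ is the second
coordinate of a singularity \cite[Theorem 3.5]{BPS18}. They called the largest
exponent that occurs the \emph{$z_1$-contact order} $K_1$, and proved that it
determines the range of $\p$ \cite[Theorem 4.1]{BPS18}. Their sequel \cite{BPS20}
shows that $K_1$ is even and equals its counterpart $K_2$ for the other variable.
Contact order is now known to govern membership in Dirichlet-type spaces as well
\cite{BS25,BKT26}; see \cite{Kne24b} for a survey of the area.

The difficult part of the $H^\p$ theorem is the power law for $\epsilon$, because
the zeros can collide and branch at a singularity. In \cite{BPS18}, one localizes,
passes to a half-plane, applies the Weierstrass preparation theorem, factors into
irreducibles, and expands each branch in a Puiseux series. The later treatments
known to us also depend on Puiseux series. The derivation in
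\cite[Section 2]{BPS22} quotes the power law from \cite{BPS18}, and the general
integrability results in \cite{BKPS,Kne24a} are built on Puiseux factorizations
going back to Knese \cite{Kne15}. The exception is the case of degree one in $z_1$.
There the single zero $a$ is a rational function of $\zeta$, and one can compute
with $1-|a|^2$ directly, as is done in \cite{BPS18,BPS22,Sol22}. This suggests the
following.

\begin{question}\label{Q}
In arbitrary degree, can one obtain contact order without following the individual
zeros?
\end{question}

\subsection{Outline and main results}
One can, by using a symmetric function of the zeros $a_1,\dots,a_m$ of
$\phi(\cdot,\zeta)$:
\begin{equation}\label{eqn:R}
R(\zeta):=\sum_{j,k=1}^m\frac{1}{1-a_j\bar a_k}.
\end{equation}
Symmetry makes $R$ rational in $\zeta$. The terms have positive real part and cannot
cancel, so $R$ has the size of its largest term, which is about $1/\epsilon$. After
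fixing notation in Section~\ref{sec:prelim}, we turn these two observations into a
proof of the power law in Section~\ref{sec:contact}.

\begin{theorem*}[\ref{thm:pole}]
The function $R$ is rational and comparable to $1/\epsilon$. Its poles $\tau$ on
$\T$ have even orders $\kappa(\tau)$, and $\epsilon(\zeta)$ is comparable to
$\prod_\tau|\zeta-\tau|^{\kappa(\tau)}$ on $\T$.
\end{theorem*}

In Section~\ref{sec:Hp}, we integrate this estimate and obtain the main theorem of
\cite{BPS18}.

\begin{theorem*}[\ref{thm:main}]
For every RIF $\phi$ on $\D^2$, for $i=1,2$, and for $1\le\p<\infty$,
\[
\partial_i\phi\in H^\p(\D^2)\iff K_i<\tfrac{1}{\p-1}.
\]
\end{theorem*}

Here $\frac10$ means $\infty$. The proof is complete at the end of
Section~\ref{sec:Hp} and uses no result of \cite{BPS18}. Since contact orders are
even, it also yields the universal threshold $\p=\frac32$, which takes a separate
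argument with Nevanlinna representations and level curves in
\cite[Section 5]{BPS18}.

Section~\ref{sec:forms} covers the two other forms in which the theorem is stated in
the literature. We show that the definition of $K_i$ by sequences gives the same
number, and we deduce $K_1=K_2$ from a pointwise inequality. Examples and remarks
occupy the last two sections.

The plan of Section~\ref{sec:Hp}, which is to slice, estimate a Blaschke product,
and integrate, is due to Bickel, Pascoe, and Sola. So is the estimate in
Lemma~\ref{lem:blaschke}, whose proof we only shorten. Passing from a matrix to a
Kronecker product in order to detect eigenvalues on $\T$ is a standard device in
stability theory; see \cite{STA90}. What we believe to be new is the use of the sum
\eqref{eqn:R} in place of local algebraic geometry.

\section{Preliminaries: Slices of a RIF}\label{sec:prelim}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\phi$ and $\p$, and
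$X\approx Y$ if $X\lesssim Y\lesssim X$.

Every RIF has the form
\[
\phi=\frac{\tilde p}{p},\qquad
\tilde p(z_1,z_2)=z_1^mz_2^n\,\overline{p(1/\bar z_1,1/\bar z_2)},
\]
where $p$ is a polynomial of bidegree at most $(m,n)$ with no zeros in $\D^2$ and no
factor in common with $\tilde p$; see \cite[Theorem 5.2.5]{Rud69}. Allowing $(m,n)$
to exceed the bidegree accounts for monomial factors. The \emph{singularities} of
$\phi$ are the zeros of $p$ on $\T^2$. They are common zeros of the coprime
polynomials $p$ and $\tilde p$, so there are finitely many. Let $E\subset\T$ be the
set of their second coordinates.

Fix $\zeta\in\T$. The polynomial $p(\cdot,\zeta)$ is not identically zero, since
there are only finitely many singularities. It is the limit of $p(\cdot,r\zeta)$ as
$r\nearrow1$, so by Hurwitz's theorem it has no zeros in $\D$. Thus
$p(0,\zeta)\neq0$ and
\begin{equation}\label{eqn:slice}
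p(z,\zeta)=p(0,\zeta)\prod_{j=1}^m(1-\bar a_jz),\qquad
\tilde p(z,\zeta)=\zeta^n\,\overline{p(0,\zeta)}\prod_{j=1}^m(z-a_j)
\end{equation}
for some $a_1,\dots,a_m\in\overline\D$, which depend on $\zeta$ and are listed in
any order.

If $m=0$, then $\partial_1\phi=0$ and $E=\emptyset$, and there is nothing to prove
about the first variable. We therefore assume $m\ge1$ and set
\[
\epsilon(\zeta):=\min_{1\le j\le m}\,(1-|a_j|).
\]
The zeros of a monic polynomial vary continuously with its coefficients, so
$\epsilon$ is continuous on $\T$. It vanishes exactly on $E$. For $\zeta\notin E$,
the slice $\phi(\cdot,\zeta)$ is a finite Blaschke product with zeros
$a_1,\dots,a_m$, and \eqref{eqn:R} defines $R(\zeta)$.

\section{Contact Order: Poles of a Rational Function}\label{sec:contact}

The next theorem shows that contact order exists and gives a way to compute it.

\begin{theorem}\label{thm:pole}
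On $\T\setminus E$, the function $R$ agrees with a rational function and satisfies
\begin{equation}\label{eqn:compare}
\frac{1}{2\epsilon}\le R\le\frac{m^2}{\epsilon}.
\end{equation}
Its poles on $\T$ are the points $\tau\in E$, each has even order
$\kappa(\tau)\ge2$, and
\begin{equation}\label{eqn:power}
\epsilon(\zeta)\approx\prod_{\tau\in E}|\zeta-\tau|^{\kappa(\tau)}
\qquad\text{for }\zeta\in\T.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: size.} Interchanging $j$ and $k$ in \eqref{eqn:R} shows that $R$ is
real. Since $|a_j\bar a_k|\le1-\epsilon$, each of its $m^2$ terms has positive real
part and modulus at most $1/\epsilon$. If $|a_j|=1-\epsilon$, then the term
$1/(1-|a_j|^2)$ is at least $1/(2\epsilon)$. This proves \eqref{eqn:compare}.

\smallskip\noindent
\textbf{Step 2: rationality.} Let $A=A(\zeta)$ be the companion matrix of
$\prod_j(z-a_j)$, and let $\bar A$ be its entrywise conjugate. By \eqref{eqn:slice}
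and the identity $\bar\zeta=1/\zeta$, the entries of both matrices are rational
functions of $\zeta\in\T$. Triangularizing $A$ shows that the Kronecker product
$A\otimes\bar A$ has the $m^2$ eigenvalues $a_j\bar a_k$. Hence
\[
R=\tr\big[(I-A\otimes\bar A)^{-1}\big]\qquad\text{on }\T\setminus E,
\]
which is rational by Cramer's rule.

\smallskip\noindent
\textbf{Step 3: conclusion.} The rational function $1/R$ is comparable to the
continuous function $\epsilon$. So on $\T$ it is finite and nonnegative, and it
vanishes exactly on $E$. It does not change sign along $\T$, so its zero at
$\tau\in E$ has even order $\kappa(\tau)$. Dividing $1/R$ by
$\prod_{\tau\in E}(\zeta-\tau)^{\kappa(\tau)}$ leaves a continuous function without
zeros on $\T$, and \eqref{eqn:power} follows.
\end{proof}

In particular, $\epsilon(\zeta)\approx|\zeta-\tau|^{\kappa(\tau)}$ near each
$\tau\in E$. This property determines $\kappa(\tau)$, and it is the property that
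defines the $(z_1,\tau)$-contact order in \cite{BPS18}. The following is therefore
the same as \cite[Definition 3.6]{BPS18}.

\begin{definition}\label{def:K}
The \emph{$z_1$-contact order} of $\phi$ is $K_1:=\max_{\tau\in E}\kappa(\tau)$,
with $K_1:=0$ if $E=\emptyset$. Exchanging the variables gives the
\emph{$z_2$-contact order} $K_2$.
\end{definition}

\section{Derivatives in $H^\p(\D^2)$: Integrating over Slices}\label{sec:Hp}

We now come to the integrability criterion.

\begin{theorem}[Bickel--Pascoe--Sola]\label{thm:main}
For every RIF $\phi$ on $\D^2$, for $i=1,2$, and for $1\le\p<\infty$,
\[
\partial_i\phi\in H^\p(\D^2)\iff K_i<\tfrac{1}{\p-1}.
\]
\end{theorem}

Two short lemmas are needed. The first moves the Hardy norm to the torus, and the
second estimates a single slice.

\begin{lemma}\label{lem:boundary}
If $f=\partial_i\phi$, then $\|f\|_{H^\p}^\p=\int_{\T^2}|f|^\p\,d\sigma_2$, where
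both sides may be infinite.
\end{lemma}

\begin{proof}
For almost every $\omega\in\T^2$, the circle $\{\lambda\omega:\lambda\in\T\}$ misses
the singularities. Then $\lambda\mapsto f(\lambda\omega)$ is holomorphic near
$\overline\D$, so $\int_\T|f(r\lambda\omega)|^\p\,d\sigma(\lambda)$ increases to
$\int_\T|f(\lambda\omega)|^\p\,d\sigma(\lambda)$ as $r\nearrow1$. Integrate in
$\omega$, and use monotone convergence and the rotation invariance of $\sigma_2$.
\end{proof}

\begin{lemma}\label{lem:blaschke}
Let $b$ be a finite Blaschke product with zeros $a_1,\dots,a_m\in\D$, and let
$\epsilon=\min_j(1-|a_j|)$. For $1\le\p<\infty$,
\[
\frac{\epsilon}{\pi}\Big(\frac{1}{4\epsilon}\Big)^{\p}
\le\int_\T|b'|^\p\,d\sigma\le m\Big(\frac{2m}{\epsilon}\Big)^{\p-1}.
\]
\end{lemma}

\begin{proof}
For $z\in\T$, logarithmic differentiation gives the classical identity
\begin{equation}\label{eqn:poisson}
\frac{zb'(z)}{b(z)}=\sum_{j=1}^m\frac{1-|a_j|^2}{|z-a_j|^2}=|b'(z)|.
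\end{equation}
Each summand is a Poisson kernel, with mean $1$ and maximum at most $2/\epsilon$. So
$|b'|$ has mean $m$ and maximum at most $2m/\epsilon$, which gives the upper bound.

For the lower bound, choose a zero $a_j=(1-\epsilon)e^{is}$. If $|t-s|\le\epsilon$,
then $|e^{it}-a_j|\le2\epsilon$. Since $1-|a_j|^2\ge\epsilon$, we get
$|b'|\ge1/(4\epsilon)$ on an arc of measure $\epsilon/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, take $i=1$. Lemma~\ref{lem:boundary}, Lemma~\ref{lem:blaschke}, and
\eqref{eqn:power} give, in turn,
\[
\|\partial_1\phi\|_{H^\p}^\p
=\int_{\T^2}|\partial_1\phi|^\p\,d\sigma_2
\approx\int_\T\epsilon^{1-\p}\,d\sigma
\approx\int_\T\prod_{\tau\in E}|\zeta-\tau|^{-(\p-1)\kappa(\tau)}\,d\sigma(\zeta).
\]
The last integral is finite exactly when $(\p-1)\kappa(\tau)<1$ for all $\tau\in E$,
that is, when $(\p-1)K_1<1$.
\end{proof}

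We have also recovered \cite[Theorem 5.1 and Corollary 5.3]{BPS18}.

\begin{corollary}\label{cor:32}
If a RIF $\phi$ has no continuous extension to $\overline{\D^2}$, then
$K_1,K_2\ge2$, and neither $\partial_1\phi$ nor $\partial_2\phi$ lies in
$H^\p(\D^2)$ for any $\p\ge\frac32$.
\end{corollary}

\begin{proof}
The polynomial $p$ must vanish somewhere on $\overline{\D^2}$. By
Section~\ref{sec:prelim}, applied in each variable, it can do so only on $\T^2$. So
$\phi$ has a singularity, and $K_i\ge2$ by Theorem~\ref{thm:pole}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Contact Order: Equivalent Descriptions}\label{sec:forms}

\subsection{Approach along sequences}
The introduction of \cite{BPS18} describes $K_1$ by means of the set
$V_1=\{w\in\overline\D\times\T:\tilde p(w)=0\}$. We check that
Theorem~\ref{thm:main} holds with that description too.

\begin{proposition}\label{prop:seq}
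Suppose $\phi$ has a singularity. Then $K_1$ is the largest $K$ for which there are
a singularity $w$, points $w_\ell\in V_1\setminus\{w\}$ tending to $w$, and a
constant $C$ with $\dist(w_\ell,\T^2)\le C\|w_\ell-w\|^K$ for all $\ell$.
\end{proposition}

\begin{proof}
Note that $\dist((a,\zeta),\T^2)=1-|a|$ on $V_1$. Choose $\tau\in E$ with
$\kappa(\tau)=K_1$, and let $\zeta_\ell\to\tau$ in $\T\setminus E$. Form $w_\ell$ by
pairing $\zeta_\ell$ with a zero of $\tilde p(\cdot,\zeta_\ell)$ of largest modulus.
A subsequence converges to a singularity, and \eqref{eqn:power} shows that $K=K_1$
is attained.

For the converse, let $w=(\eta,\tau)$ be any singularity. Take a circle $\Gamma$
centered at $\eta$ with no other zero of $\tilde p(\cdot,\tau)$ on or inside it. For
$\zeta\in\T$ near $\tau$, set
\[
h(\zeta):=\sum_{a_j\text{ inside }\Gamma}\re(1-\bar\eta a_j)
=\re\left[\frac{1}{2\pi i}\int_\Gamma(1-\bar\eta z)\,
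\frac{\partial_1\tilde p(z,\zeta)}{\tilde p(z,\zeta)}\,dz\right].
\]
The integral shows that $h$ is smooth. Since $|a_j|\le1$, each summand is at least
$\frac12|a_j-\eta|^2$. Thus $h\ge0=h(\tau)$, which forces
$h(\zeta)\lesssim|\zeta-\tau|^2$. (A similar use of positivity is familiar for
polynomials with real roots; see \cite{AKLM98}.) Consequently, every
$(a,\zeta)\in V_1$ near $w$ satisfies $|a-\eta|\lesssim|\zeta-\tau|$, and so
\[
1-|a|\ge\epsilon(\zeta)\gtrsim|\zeta-\tau|^{K_1}\gtrsim\|(a,\zeta)-w\|^{K_1}.
\]
This rules out every $K>K_1$.
\end{proof}

\subsection{Exchanging the variables}
Since \cite{BPS20}, Theorem~\ref{thm:main} is usually stated with one contact order
for both derivatives. That paper proves the equality of the two orders, even at each
singularity separately, by analyzing unimodular level curves. The global equality
also follows from a pointwise bound. Like the comparison of Dirichlet-type norms in
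\cite{BKT26}, this bound rests on the absence of zeros of $p$ on $\D\times\T$.

\begin{proposition}\label{prop:equal}
Almost everywhere on $\T^2$, we have $1+|\partial_1\phi|\approx1+|\partial_2\phi|$.
Consequently, $K_1=K_2$.
\end{proposition}

\begin{proof}
Fix $\zeta\in\T\setminus E$ and put $u(z)=|\partial_2\phi(z,\zeta)|$ for $z\in\T$.
Apply \eqref{eqn:poisson} in the second variable, and differentiate
$\phi=z_1^mz_2^n\,\bar p/p$ along $\T^2$. This gives
\[
u(z)=\frac{\zeta\,\partial_2\phi(z,\zeta)}{\phi(z,\zeta)}
=n-2\re\frac{\zeta\,\partial_2p(z,\zeta)}{p(z,\zeta)}
\]
for all but finitely many $z\in\T$, and hence for all $z\in\T$ by continuity. The
right side is harmonic in $z$ near $\overline\D$, so $\int_\T u\,d\sigma$ is its
value at $z=0$. As $p(0,\cdot)$ has no zeros on $\T$, this value is at most a
constant $C$ independent of $\zeta$.

The same formula shows that $u\,|p(\cdot,\zeta)|^2$ is a nonnegative trigonometric
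polynomial of degree at most $m$. By the Fej\'er--Riesz theorem, it equals $|q|^2$
on $\T$ for a polynomial $q$ of degree at most $m$. Thus $u=|g|^2$ with
$g=q/p(\cdot,\zeta)$. The quotients of this form make up an $(m+1)$-dimensional
subspace of $L^2(\sigma)$. It contains, and so is spanned by, the orthonormal
Takenaka--Malmquist functions
\[
e_0=1,\qquad
e_j(z)=z\,\frac{\sqrt{1-|a_j|^2}}{1-\bar a_jz}\prod_{k<j}\frac{z-a_k}{1-\bar a_kz}
\quad(1\le j\le m).
\]
By the Cauchy--Schwarz inequality and \eqref{eqn:poisson},
\[
u(z)=|g(z)|^2\le\|g\|_{L^2(\sigma)}^2\sum_{j=0}^m|e_j(z)|^2
\le C\big(1+|\partial_1\phi(z,\zeta)|\big).
\]
The reverse estimate follows by symmetry. By Lemma~\ref{lem:boundary}, the two
derivatives lie in the same spaces $H^\p(\D^2)$, and Theorem~\ref{thm:main} gives
$K_1=K_2$.
\end{proof}

\section{Examples}

\begin{example}
For the function \eqref{eqn:fav}, the only zero of a slice is $a=\zeta/(2\zeta-1)$,
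and
\[
R(\zeta)=\frac{1}{1-|a|^2}=1+\frac{1}{2|1-\zeta|^2}.
\]
So $K_1=2$, and the exponent $\frac32$ in Corollary~\ref{cor:32} cannot be lowered.
\end{example}

\begin{example}
Let $p=4-3z_1-z_2-z_1z_2+z_1^2$, which comes from \cite{AMY12}. This is
\cite[Example 4.5]{BPS18} with the variables exchanged. There, the contact order in
the quadratic variable is found by computer algebra. We have
\[
\tilde p(z,\zeta)=(4\zeta-1)z^2-(3\zeta+1)z+\zeta,
\]
so the zeros have sum $s=\frac{3\zeta+1}{4\zeta-1}$ and product
$d=\frac{\zeta}{4\zeta-1}$. The characteristic polynomial of $A\otimes\bar A$ is
\[
\chi(x)=x^4-|s|^2x^3+2\big(\re(s^2\bar d)-|d|^2\big)x^2-|sd|^2x+|d|^4 .
\]
With $y=|1-\zeta|^2$, substitution gives $(9+4y)^2\chi(1)=32y^2$ and
$(9+4y)^2\chi'(1)=32+104y+108y^2$. Therefore
\[
R(\zeta)=\frac{\chi'(1)}{\chi(1)}
=\frac{1}{|1-\zeta|^4}+\frac{13}{4|1-\zeta|^2}+\frac{27}{8}.
\]
Hence $K_1=K_2=4$, and each derivative lies in $H^\p(\D^2)$ exactly when
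$\p<\frac54$.
\end{example}

\section{Concluding remarks}

\subsection{The meaning of $R$}
The Poisson kernels at $a_j$ and $a_k$ have inner product
$2\re\frac{1}{1-a_j\bar a_k}-1$ in $L^2(\sigma)$. By \eqref{eqn:poisson},
\[
\int_\T|\partial_1\phi(z,\zeta)|^2\,d\sigma(z)=2R(\zeta)-m^2 .
\]
So the slice integrals for $\p=2$ can be computed exactly, and their poles decide
integrability for every $\p$.

\subsection{Individual branches}
The function $R$ records only the branch of the zero set that is closest to $\T^2$.
That is all Theorem~\ref{thm:main} requires. The results on general quotients $q/p$
in \cite{BKPS,Kne24a} depend on all the branches and on their mutual contact, and we
do not recover them. It would be interesting to know how much of that information
can be read from other symmetric functions of the numbers $(1-a_j\bar a_k)^{-1}$.

\end{document}
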